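\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{teo}{Theorem}[section]
\newtheorem{df}[teo]{Definition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{ex}[teo]{Example}
\newtheorem{quest}[teo]{Question}
\newtheorem{rem}[teo]{Remark}

\title{Slope and rigidity of double \'etale Kodaira fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
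Catanese and Rollenske constructed a rigid double \'etale Kodaira fibration of
slope $c_1^2/c_2=8/3$. We show that in this class of surfaces a large slope
forces rigidity. We bound the slope in terms of $\mu=h^1(T_S)$, and the bound is
attained whenever $\mu$ is a positive multiple of $3$. If the slope exceeds
$8/3$, then the surface is infinitesimally rigid and both base curves are
arithmetic. The proof rests on a trace inequality for sets of automorphisms of a
curve of genus $b$ with pairwise disjoint graphs. It gives the bound $3(b-1)$ for
such sets, which Catanese and Rollenske asked about, except for four types of
triangle group actions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction.}

The signature of a fibre bundle need not be the product of the signatures of base
and fibre. The first examples, due to Kodaira \cite{Kod}, Atiyah \cite{At} and
Hirzebruch \cite{Hir}, are branched coverings of a product of two curves.

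\begin{df}
A {\bf Kodaira fibration} is a holomorphic submersion with connected fibres from
a compact complex surface $S$ onto a curve, whose fibres are not all isomorphic.
Its {\bf slope} is $\nu(S)=c_1^2(S)/c_2(S)$.
\end{df}

One has $2<\nu(S)<3$, the strict upper bound being due to Liu \cite{Liu}. LeBrun
asked whether the slope stays away from $3$. Lin \cite{Lin} and Ho and Yeung
\cite{HY} have recently shown that it does, with explicit gaps smaller than
$10^{-6}$. The largest slope recorded in those papers is $8/3$. It was attained by
Catanese and Rollenske \cite{CR} with a \emph{double \'etale} Kodaira fibration,
that is, a covering $S\to B_1\times B_2$ branched over a smooth curve which is
\'etale over both factors. This class is studied further in
\cite{Cat,LLR,CP,Pol}.

The surface of slope $8/3$ is rigid, whereas the classical examples have small
slope and move in families \cite{Kas}. Our main result shows that slope and
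number of moduli always constrain each other in this way.

\begin{thmA}
Let $S$ be a double \'etale Kodaira fibration with $\mu:=h^1(S,T_S)\geq1$. Then
\[
\nu(S)\ \leq\ 2+\max_{r\in\Z,\ r\geq2}\ \frac{3(r^2-1)}{r\big((2\mu+3)r-3\big)} .
\]
In particular $\nu(S)\leq 8/3$ and $\nu(S)<2+\frac{3}{2\mu}$. For every positive
multiple $\mu$ of $3$ there is a surface for which the displayed inequality is an
equality.
\end{thmA}

Catanese and Rollenske related the slope to the following problem. Call a set
$\sS$ of automorphisms of a curve $B$ of genus $b\geq2$ a \emph{packing} if the
graphs of its elements are pairwise disjoint. They found packings with
$|\sS|=3(b-1)$, showed that $|\sS|<8(b-1)$ always holds, and asked whether
$3(b-1)$ is an upper bound \cite[\S5]{CR}. By counting points in orbits they
proved this bound for all but eight types of group actions. The remaining types
were checked by computer in low genus.

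We say that a group $G\subset\Aut(B)$ has \emph{type $(p,q,r)$} if $B/G$ is
rational and $B\to B/G$ has exactly three branch points, of orders
$p\leq q\leq r$.

\begin{thmB}
Let $B$ be a curve of genus $b\geq 2$, let $G$ be a subgroup of $\Aut(B)$ and let
$\sS\subset G$ be a packing.
\begin{enumerate}
\item We have $|\sS|\cdot\dim H^0(B,2K_B)^G\leq 3(b-1)$.
\item We have $|\sS|\leq3(b-1)$, unless $G$ has type $(2,3,7)$, $(2,3,8)$,
$(2,4,5)$ or $(3,3,4)$.
\item For the types $(2,4,5)$ and $(3,3,4)$ we have $|\sS|\leq4(b-1)$, and for
the type $(2,3,8)$ we have $|\sS|\leq5(b-1)$.
\end{enumerate}
\end{thmB}

If $\sS=G$ is a group acting freely, then (1) is an equality by Riemann--Roch.
So an arbitrary packing has no more moduli than a free action of a group of the
same size would have. Part (2) also restricts the rigid surfaces of large slope.

\begin{thmC}
Let $S\to B_1\times B_2$ be a double \'etale Kodaira fibration with $\nu(S)>8/3$.
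Then $H^1(S,T_S)=0$, and $B_1$ and $B_2$ are uniformized by arithmetic Fuchsian
groups. If moreover $S$ is standard in the sense of \cite{CR}, then these groups
are conjugate to subgroups of one of the four triangle groups in Theorem B(2).
\end{thmC}

Our method is to let $\sum_{s\in\sS}s$ act on the sections of an equivariant
vector bundle, and to compute its Hilbert--Schmidt norm by the holomorphic
Lefschetz formula. Bounding independent sets by positive definite functions is
the idea of Delsarte \cite{Del} and Lov\'asz \cite{Lov}; here the functions are
characters of spaces of sections. For arbitrary maps between two curves with
pairwise disjoint graphs, a different bound was given by Chen and Salter
\cite[Theorem 6.3]{CS}.

We fall short of a complete solution of the packing problem. We do not decide
whether $3(b-1)$ can be exceeded for the four exceptional types, and for the type
$(2,3,7)$ we do not improve on the known bound. Our results do not apply to
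Kodaira fibrations which are not double \'etale.

\section{General set-up.}

We work over the complex numbers, and $e$ denotes the Euler characteristic.

\begin{df}
A \emph{double \'etale Kodaira fibration} is a surjective holomorphic map
$\psi=(\psi_1,\psi_2)\colon S\to B_1\times B_2$ such that both $\psi_j$ are Kodaira
fibrations, the reduced branch curve $D$ of $\psi$ is smooth, and both projections
$p_j\colon D\to B_j$ are \'etale.

It is \emph{standard} if there are \'etale Galois covers $B\to B_j$, $j=1,2$, such
that the inverse image of $D$ in $B\times B$ is a union of graphs of automorphisms.
\end{df}

The genera $b_j$ of the $B_j$ are at least $2$, and $D\neq\emptyset$
\cite[\S2]{CR}. The map $\psi$ is finite. Indeed, a contracted curve would be a
whole fibre of $\psi_1$, and then $\psi_2$ would contract every fibre of $\psi_1$.

Let $m$ be the degree of $p_1\colon D\to B_1$. We define the \emph{density} of $S$
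as
\[
\alpha(S)=\frac{m}{b_2-1}.
\]

Write $B_j=\Gamma_j\backslash\HH$, where $\HH$ is the upper half plane. Each
component of the inverse image of $D$ in $\HH\times\HH$ is a covering of both
factors, so it is the graph of an element of $\PSL_2(\R)$. Let $\Sigma$ be the set
of these elements. Their graphs are pairwise disjoint, and
$\Gamma_2\Sigma\Gamma_1=\Sigma$. For $z\in\HH$, the map $s\mapsto s(z)$ identifies
$\Gamma_2\backslash\Sigma$ with a fibre of $p_1$. Hence
$|\Gamma_2\backslash\Sigma|=m$.

After changing the uniformization of $B_1$ we may assume that $1\in\Sigma$. We
denote by $\Delta\subset \PSL_2(\R)$ the group generated by $\Sigma$. It contains
$\Gamma_1$ and $\Gamma_2$. We write $Q(\Delta)$ for the space of
$\Delta$-invariant holomorphic quadratic differentials on $\HH$.

\begin{lem}\label{discrete}
The group $\Delta$ is discrete in each of the following cases:
\begin{enumerate}
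\item $Q(\Delta)\neq0$;
\item $\Gamma_1$ or $\Gamma_2$ is not arithmetic;
\item $S$ is standard.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The Lie algebra of the closure of $\Delta$ is invariant under the Zariski
dense group $\Gamma_2$. So $\Delta$ is either discrete or dense in $\PSL_2(\R)$. In
the second case any $q\in Q(\Delta)$ is invariant under $\PSL_2(\R)$. The rotation
by $\pi/2$ about a point $z$ multiplies $q(z)$ by $-1$, and therefore $q=0$.

(2) For $s\in\Sigma$ the set $\Gamma_2\backslash\Gamma_2s\Gamma_1$ is finite, so
the lattices $s\Gamma_1s^{-1}$ and $\Gamma_2$ are commensurable. Since
$1\in\Sigma$, the groups $\Gamma_1$ and $\Gamma_2$ are commensurable and $\Delta$
lies in their commensurator. By Margulis' theorem \cite[Chapter IX]{Mar}, the
commensurator of a non-arithmetic lattice in $\PSL_2(\R)$ is discrete.

(3) Uniformize $B_1$ and $B_2$ through a uniformization of $B$. Then $\Sigma$ lies
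in the normalizer of $\pi_1(B)$, which is discrete. The normalization
$1\in\Sigma$ replaces $\Sigma$ by $\Sigma s_0^{-1}$ with $s_0\in\Sigma$, and this
set lies in the same group.
\end{proof}

\begin{lem}\label{reduction}
Assume that $\Delta$ is discrete. Then there are a curve $B=\Gamma\backslash\HH$ of
genus $b\geq2$, with $\Gamma$ torsion free and normal of finite index in $\Delta$,
and a packing $\sS\subset G:=\Delta/\Gamma\subset\Aut(B)$ such that
\[
|\sS|=\alpha(S)\,(b-1),\qquad H^0(B,2K_B)^G=Q(\Delta).
\]
\end{lem}

\begin{proof}
The cocompact group $\Gamma_2$ has finite index in $\Delta$. Let $\Gamma$ be the
intersection of its conjugates in $\Delta$. Then $\Sigma$ is a union of cosets of
$\Gamma$, and we put $\sS=\Gamma\backslash\Sigma$. We have
$|\sS|=m[\Gamma_2:\Gamma]$ and $b-1=(b_2-1)[\Gamma_2:\Gamma]$, which gives the
first equality. The second is clear.

Suppose that the automorphisms of $B$ induced by $s,t\in\Sigma$ agree at some
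point. Then $\gamma s(z)=t(z)$ for some $\gamma\in\Gamma$ and $z\in\HH$. Both
$\gamma s$ and $t$ belong to $\Sigma$, so $\gamma s=t$. Thus $\sS$ is a packing.
\end{proof}

\section{Invariants of double \'etale Kodaira fibrations}

We recall the computation of the Chern numbers from \cite[\S3]{CR}, and deduce a
bound which does not require $\psi$ to be Galois.

Since $D$ is smooth, near a point over $D$ the map $\psi$ has the form
\begin{equation}\label{local}
(u,v)\longmapsto (x,y)=(u,v^r),\qquad D=\{y=0\}.
\end{equation}
So the reduced curve $\psi^{-1}(D)$ is smooth and \'etale over $D$. For each of its
components $R$, let $r_R\geq1$ be the ramification index along $R$. The normal
bundle of a component $D_i$ of $D$ is identified with $T_{D_i}$ by
\begin{equation}\label{normal}
(v_1,v_2)\longmapsto dp_1^{-1}(v_1)-dp_2^{-1}(v_2).
\end{equation}
Its pullback to a component $R$ over $D_i$ is $\sO_R(r_RR)$. It follows that
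\begin{equation}\label{numbers}
R^2=\frac{e(R)}{r_R}<0,\qquad \psi_j^*K_{B_j}\cdot R=-e(R)\quad(j=1,2).
\end{equation}

For $\alpha>0$ put
\[
\Phi(\alpha)=\max_{r\in\Z,\ r\geq2}\ \frac{1-r^{-2}}{2/\alpha+1-r^{-1}} .
\]
The maximum exists because the fraction approaches its limit from above as
$r\to\infty$. The function $\Phi$ is increasing, and $\Phi(\alpha)<\alpha/2$. The
identity
\[
\tfrac23\big(\tfrac53-t\big)-(1-t^2)=\big(t-\tfrac13\big)^2
\]
shows that $\Phi(3)=2/3$.

\begin{prop}\label{slope}
We have $\nu(S)\leq2+\Phi(\alpha(S))$. Equality holds if all the $r_R$ are equal to
an integer $r$ realizing the maximum in $\Phi(\alpha(S))$.
\end{prop}

\begin{proof}
Let $d=\deg\psi$ and $\alpha=\alpha(S)$. We have
$K_{S/B_1}=\psi_2^*K_{B_2}+\sum_R(r_R-1)R$. By \eqref{numbers},
\begin{align*}
c_1^2(S)-2c_2(S)&=K_{S/B_1}^2=-\sum_R\frac{r_R^2-1}{r_R}\,e(R),\\
c_2(S)&=K_{S/B_1}\cdot\psi_1^*K_{B_1}=d\,e(B_1)e(B_2)-\sum_R(r_R-1)\,e(R).
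\end{align*}
Put $w_R=-r_R\,e(R)/\big(d\,e(B_1)e(B_2)\big)>0$. From
$\sum_Rr_R\,e(R)=d\,e(D)=d\,m\,e(B_1)$ we get $\sum_Rw_R=\alpha/2$. Therefore
\[
\nu(S)-2=\frac{\sum_Rw_R\,(1-r_R^{-2})}{\sum_Rw_R\,(2/\alpha+1-r_R^{-1})} .
\]
Each term of the numerator is at most $\Phi(\alpha)$ times the corresponding term
of the denominator, and both assertions follow.
\end{proof}

\section{Packings of graphs of automorphisms}

In this section $B$ is a curve of genus $b\geq2$, $G$ is a subgroup of $\Aut(B)$,
and $\sS\subset G$ is a nonempty packing. Thus $s^{-1}t$ has no fixed point
whenever $s,t\in\sS$ are distinct.

\subsection{The trace inequality}

We use the following case of the holomorphic Lefschetz formula \cite{AB}. Let $E$
be a $G$-equivariant holomorphic vector bundle on $B$, and suppose that $g\in G$
has no fixed point. Then $g$ has the same trace on $H^0(B,E)$ and on $H^1(B,E)$.
Nothing is assumed about the fixed points of the powers of $g$.

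\begin{prop}\label{trace}
Let $E$ be a $G$-equivariant vector bundle with $H^1(B,E)=0$. Then
\[
|\sS|\cdot\dim H^0(B,E)^G\ \leq\ \deg E-(b-1)\operatorname{rk}E .
\]
\end{prop}

\begin{proof}
Give $V=H^0(B,E)$ a $G$-invariant Hermitian product, and let $T$ be the
endomorphism $\sum_{s\in\sS}s$ of $V$. By the Lefschetz formula, $s^{-1}t$ has
trace zero on $V$ for distinct $s,t\in\sS$. Hence
\[
\tr(T^*T)=\sum_{s,t\in\sS}\tr(s^{-1}t\mid V)=|\sS|\dim V .
\]
On $V^G$ the operator $T$ is multiplication by $|\sS|$. If $(v_i)$ is an
orthonormal basis of $V$ containing a basis of $V^G$, then
\[
\tr(T^*T)=\sum_i\|Tv_i\|^2\geq|\sS|^2\dim V^G .
\]
So $|\sS|\dim V^G\leq\dim V$, and $\dim V$ is given by Riemann--Roch.
\end{proof}

We apply this to three kinds of bundles.

\begin{cor}\label{quadratic}
We have $|\sS|\cdot\dim H^0(B,2K_B)^G\leq3(b-1)$.
\end{cor}

\begin{proof}
Take $E=K_B^{\otimes2}$.
\end{proof}

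\begin{cor}\label{line}
If $G$ has an orbit $Z$ with $|Z|>2b-2$, then $|\sS|\leq|Z|-(b-1)$.
\end{cor}

\begin{proof}
Take $E=\sO_B(Z)$, with the action of $G$ on meromorphic functions. The constant
function $1$ is an invariant section.
\end{proof}

\begin{lem}\label{ranktwo}
Assume that $G$ has an orbit $Z$ with $|Z|=8(b-1)$, and that every orbit has at
least $3(b-1)$ points. Then $|\sS|\leq4(b-1)$.
\end{lem}

\begin{proof}
The equivariant line bundle $L=\sO_B(Z)\otimes K_B^{-1}$ has degree $6(b-1)$. By
Serre duality the $G$-module $H^1(B,L^{-1})$ is dual to $H^0(B,\sO_B(Z))$, so it
contains a nonzero invariant class. As $G$ is finite, this class defines an exact
sequence of $G$-equivariant bundles
\[
0\longrightarrow\sO_B\longrightarrow E\longrightarrow L\longrightarrow0
\]
which does not split as a sequence of holomorphic bundles. In particular
$H^0(B,E)^G\neq0$.

We claim that $E$ is semistable. Otherwise it has a line subbundle $M$ of degree
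greater than $3(b-1)$. Such a subbundle is unique, hence $G$-invariant. It is not
contained in $\sO_B$, so the equivariant map $M\to L$ is nonzero. The divisor of
zeros of this map is $G$-invariant and has degree less than $3(b-1)$. By the
hypothesis on orbits it is zero. Then $M\to L$ is an isomorphism and the sequence
splits, a contradiction.

Thus $E$ is semistable with $\deg E/\operatorname{rk}E=3(b-1)>\deg K_B$. It follows
that $H^1(B,E)^\vee=\Hom(E,K_B)=0$. Proposition \ref{trace} now gives
$|\sS|\leq6(b-1)-2(b-1)$.
\end{proof}

\subsection{Proof of Theorem B}

Part (1) is Corollary \ref{quadratic}. If $B/G$ has genus $h$ and $B\to B/G$ has
$n$ branch points, then $\dim H^0(B,2K_B)^G=3h-3+n$. This number is positive unless
$(h,n)=(0,3)$. So for (2) we may assume that $G$ has some type $(p,q,r)$.

Let $Z$ be an orbit of points with stabilizer of order $r$; it is an orbit of the
smallest size. The Hurwitz formula gives
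\[
|Z|=\frac{|G|}{r}=\frac{2(b-1)}{\lambda-1},\qquad\text{where }\
\lambda=r\Big(1-\frac1p-\frac1q\Big).
\]
Suppose first that $\lambda\geq3/2$, so that $|Z|\leq4(b-1)$. If $|Z|>2(b-1)$, then
Corollary \ref{line} gives $|\sS|\leq3(b-1)$. If $|Z|\leq 2(b-1)$, then
$|\sS|\leq2(b-1)$, because for $z\in Z$ the map $s\mapsto s(z)$ embeds $\sS$ in $Z$.

If $p=2$ and $q\geq5$, then $\lambda\geq5\cdot\frac3{10}=\frac32$. If $p\geq3$ and
$q\geq4$, then $\lambda\geq4\cdot\frac5{12}>\frac32$. So $1<\lambda<3/2$ forces
$(p,q)$ to be $(2,3)$, $(2,4)$ or $(3,3)$, and exactly the following types remain.
\begin{center}
\begin{tabular}{c|c|c}
type & $|G|/(b-1)$ & sizes of the non-free orbits, divided by $b-1$\\
\hline
$(2,3,7)$ & $84$ & $42,\ 28,\ 12$\\
$(2,3,8)$ & $48$ & $24,\ 16,\ 6$\\
$(2,4,5)$ & $40$ & $20,\ 10,\ 8$\\
$(3,3,4)$ & $24$ & $8,\ 8,\ 6$
\end{tabular}
\end{center}
This proves (2). For (3), apply Corollary \ref{line} to the smallest orbit in type
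$(2,3,8)$, and Lemma \ref{ranktwo} in types $(2,4,5)$ and $(3,3,4)$. \qed

\section{First order deformations}

We return to a double \'etale Kodaira fibration $\psi\colon S\to Y:=B_1\times B_2$.
It is shown in \cite[\S6]{CR} that the deformations of $S$ are again double
\'etale and that, in the standard case, they are governed by a curve with a group
action. We need a first order version, valid without assuming that $S$ is
standard. We obtain it from the normal sheaf of $\psi$, as in Horikawa's theory
\cite{Hor}.

\begin{prop}\label{deformations}
We have $h^1(S,T_S)\leq\dim Q(\Delta)$.
\end{prop}

\begin{proof}
Consider the exact sequence
\[
0\longrightarrow T_S\longrightarrow\psi^*T_Y\longrightarrow N\longrightarrow0 .
\]
Let $R$ be a component of $\psi^{-1}(D)$ with $r=r_R\geq2$, lying over $D_i$. By
\eqref{local}, near $R$ the sheaf $N$ is a line bundle on the divisor $(r-1)R$. Its
restriction to $R$ is the pullback $\sO_R(rR)$ of the normal bundle of $D_i$. Hence
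this part of $N$ has a filtration with quotients $\sO_R(lR)$, $2\leq l\leq r$.
These have negative degree by \eqref{numbers}. Therefore $H^0(S,N)=0$, and the map
\[
H^1(S,T_S)\longrightarrow H^1(S,\psi_1^*T_{B_1})\oplus H^1(S,\psi_2^*T_{B_2})
\]
is injective.

By Fujita's theorem \cite{Fuj}, every quotient line bundle of
$\psi_{j*}K_{S/B_j}$ has non-negative degree. Since $\deg T_{B_j}<0$, relative
duality gives
\[
H^0(B_j,R^1\psi_{j*}\sO_S\otimes T_{B_j})=\Hom(\psi_{j*}K_{S/B_j},T_{B_j})=0 .
\]
By the Leray spectral sequence, $H^1(S,\psi_j^*T_{B_j})=H^1(B_j,T_{B_j})$. So a class
$\theta\in H^1(S,T_S)$ is determined by its image $(\xi_1,\xi_2)$, where
$\xi_j\in H^1(B_j,T_{B_j})$.

Let $D_i$ be any component of $D$. As $D$ is the branch curve, there is a
component $R$ over $D_i$ with $r_R\geq2$. The pair $(\xi_1,\xi_2)$ maps to zero in
$H^1(S,N)$, hence also in $H^1(R,N|_R)$. By \eqref{normal}, its image in the latter
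space is the pullback of
\[
p_1^*\xi_1-p_2^*\xi_2\in H^1(D_i,T_{D_i}).
\]
Pullback along the finite covering $R\to D_i$ is injective on cohomology, as one
sees by taking the trace. Thus $p_1^*\xi_1=p_2^*\xi_2$ on every $D_i$.

The class $\xi_j$ has a unique harmonic representative $\overline{q_j}/\rho$, where
$q_j\in H^0(B_j,2K_{B_j})$ and $\rho$ is the hyperbolic metric. \'Etale maps are
local isometries, so they pull harmonic representatives back to harmonic
representatives. Hence $p_1^*q_1=p_2^*q_2$ on $D$. After lifting the $q_j$ to $\HH$
this reads
\[
q_1=s^*q_2\qquad\text{for all }s\in\Sigma .
\]
Taking $s=1$ gives $q_1=q_2$. This differential is then invariant under $\Sigma$,
and so under $\Delta$. We have obtained an injective conjugate-linear map
$\theta\mapsto q_1$ from $H^1(S,T_S)$ to $Q(\Delta)$.
\end{proof}

\begin{teo}\label{density}
Every double \'etale Kodaira fibration satisfies
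\[
\alpha(S)\cdot h^1(S,T_S)\leq3 .
\]
\end{teo}

\begin{proof}
We may assume that $h^1(S,T_S)>0$. Then $Q(\Delta)\neq0$ by Proposition
\ref{deformations}, so $\Delta$ is discrete by Lemma \ref{discrete}. Applying
Corollary \ref{quadratic} to the packing of Lemma \ref{reduction}, we get
$\alpha(S)\dim Q(\Delta)\leq3$. The claim follows from Proposition
\ref{deformations}.
\end{proof}

\section{Bounds for the slope}

The surfaces giving equality in Theorem A come from the classical construction of
\cite{Kod,At,Hir}, which we recall in the form we need.

\begin{ex}\label{example}
Fix integers $h\geq2$ and $r\geq2$. Let $C$ be a curve of genus $h$, and let
$B_2\to C$ be a connected \'etale cover of degree $r$. Let $f\colon B_1\to B_2$ be
the \'etale cover defined by $\pi_1(B_2)\to H_1(B_2,\Z/r)$. Let
$D\subset B_1\times B_2$ be the inverse image of the diagonal of $C\times C$.

The degrees of $D$ over both factors are divisible by $r$. Moreover $D$ is pulled
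back from $B_2\times B_2$, and $f^*$ vanishes on $H^1(B_2,\Z/r)$. So all three
K\"unneth components of the class of $D$ vanish modulo $r$. By the Lefschetz
theorem on $(1,1)$-classes and the divisibility of $\operatorname{Pic}^0$, the
bundle $\sO(D)$ has an $r$-th root. Let $S\to B_1\times B_2$ be the associated
cyclic cover of degree $r$, totally ramified over $D$.

Since $D$ is \'etale over both factors, both maps $S\to B_j$ are submersions with
connected fibres. The computation in Proposition \ref{slope} gives $\nu(S)>2$, so
neither of them is a holomorphic fibre bundle. Thus $S$ is a double \'etale Kodaira
fibration with all $r_R$ equal to $r$, and
\[
\alpha(S)=\frac{r}{b_2-1}=\frac1{h-1}.
\]
By Theorem \ref{density}, $h^1(S,T_S)\leq3h-3$.

On the other hand, $S$ is a cover of $C\times C$ branched only along the diagonal.
Over a small polydisc in the Kuranishi space of $C$, the pair formed by
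$C\times C$ and its diagonal is differentiably trivial. Hence $S$, the curves $B_j$
and the maps between them all deform with $C$. The composite
\[
H^1(C,T_C)\longrightarrow H^1(S,T_S)\longrightarrow H^1(B_2,T_{B_2})
\]
of the Kodaira--Spencer map of this family with $\theta\mapsto\xi_2$ is the
pullback, which is injective. We conclude that $h^1(S,T_S)=3h-3$.
\end{ex}

\begin{proof}[Proof of Theorem A]
By Theorem \ref{density} we have $\alpha(S)\leq3/\mu$. Proposition \ref{slope} gives
\[
\nu(S)\leq2+\Phi(3/\mu),
\]
which is the stated inequality. The two particular bounds follow from
$\Phi(3/\mu)\leq\Phi(3)=2/3$ and from $\Phi(\alpha)<\alpha/2$.

For $\mu=3h-3$ with $h\geq2$, take the surface of Example \ref{example} with $r$
realizing the maximum in $\Phi(3/\mu)$. It has $h^1(S,T_S)=\mu$ and
$\alpha(S)=3/\mu$, so equality holds by Proposition \ref{slope}.
\end{proof}

\begin{rem}
For instance $\Phi(1)=35/102$, attained at $r=6$. So the largest slope of a double
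\'etale Kodaira fibration with $h^1(S,T_S)\geq3$ is exactly $239/102$. For Galois
covers of $C\times C$ branched along the diagonal, compare
\cite[Proposition 3.12]{Pol}.
\end{rem}

\begin{proof}[Proof of Theorem C]
Theorem A gives $H^1(S,T_S)=0$. Since $\nu(S)>2+\Phi(3)$, Proposition \ref{slope}
gives $\alpha(S)>3$.

Suppose that $\Delta$ is discrete. The packing of Lemma \ref{reduction} then has
more than $3(b-1)$ elements. By Theorem B(2), $\Delta$ is a triangle group of type
$(2,3,7)$, $(2,3,8)$, $(2,4,5)$ or $(3,3,4)$, and it contains $\Gamma_1$ and
$\Gamma_2$ with finite index. In view of Lemma \ref{discrete}(3), this proves the
assertion about standard fibrations.

These four triangle groups are arithmetic by Takeuchi's classification \cite{Tak}.
So the $\Gamma_j$ are arithmetic if $\Delta$ is discrete. If $\Delta$ is not
discrete, they are arithmetic by Lemma \ref{discrete}(2).
\end{proof}

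\begin{quest}
Does the bound $3(b-1)$ also hold for the four remaining types? If so, $8/3$ is the
largest slope of a standard double \'etale Kodaira fibration.
\end{quest}

\end{document}
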